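\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\begin{document}

\title{A proof by averaging of the time-dependent maximum principle subject to an avoidance set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A maximum principle for a \textit{system} of reaction-diffusion equations (PDE) states that a convex set is preserved by the system if it is preserved by the ordinary differential equation (ODE) made from the reaction term. Results of this kind for domains in Euclidean space are due to Weinberger \cite{W} and to Chueh, Conley and Smoller \cite{CCS}. Hamilton \cite{H} proved the version for sections of a vector bundle which is used in Ricci flow. Chow and Lu \cite{CL} extended it in two ways. The convex sets may depend on time, even discontinuously. The ODE may also escape from them through an \textit{avoidance set}, which the solution of the PDE is known not to meet. For manifolds with boundary, see Pulemotov \cite{P} and Huang \cite{Hu}.

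The purpose of this paper is to derive both theorems of Chow and Lu (Theorems \ref{thm time} and \ref{thm avoid} below) from Taylor's formula. Up to an error $o(\delta)$, diffusion for a time $\delta$ on an $n$-manifold replaces the value of a section by the mean of its parallel translates from $2n$ nearby points. This does not increase the largest distance $f$ from the section to the convex sets. Following the ODE for a time $\delta$ then gives
\[
f(t+\delta)\leq(1+C\delta)f(t)+o(\delta).
\]
The error is uniform in $t$, because it comes from the equation and its solution and not from the convex sets. We can therefore iterate the inequality over a partition of the time interval, and we obtain $f=0$.

The proofs in \cite{H}, \cite{CL} and \cite{P} instead differentiate the distance at a point where it is largest. For fixed convex sets this method has streamlined forms, which use the squared distance \cite[Theorem 20.4.3]{VSD} or viscosity inequalities (see Dibble \cite{D}, and Evans \cite{E} for the strong maximum principle). For moving sets it has to deal with the discontinuity of the distance in time, as we recall in section \ref{sect review}. The proof below uses no maximum point, supporting hyperplane, tangent cone or Dini derivative, and no continuity property of $f$. As a by-product, the hypothesis in \cite{CL} that the convex sets have a closed space-time track can be dropped.

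The ingredients are classical. The function $f$ comes from Hamilton's proof, and the idea that diffusion averages is the usual informal explanation of his theorem. Approximating diffusion by finite averages goes back at least to Courant, Friedrichs and Lewy \cite{CFL}; on a manifold these are the steps of a geodesic random walk \cite{J}. Summing one-step errors is the standard way to prove convergence of a difference scheme. Invariant regions have been studied through such schemes by Hoff \cite{Ho} and, for lattice equations, by Slav\'{\i}k \cite{S}.

The closest precedent known to us is Taylor \cite[Chapter 15, \S\S 4--5]{T}, who obtains invariance results for vector-valued functions, including results for moving sets, by alternating the heat flow with the flow of the ODE. (See also Bothe \cite{B} for moving constraints in abstract evolution equations.) That route needs the linear heat flow, its invariance property, and a nonlinear Trotter product formula. We need none of these, since we construct no approximate solution and only estimate $f$ along the given one.

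\section{Main results}

Let $M^{n}$ be a closed manifold and $V\rightarrow M$ a real vector bundle with a fixed bundle metric $h$. We write $|\cdot|$ and $d$ for the norm and the distance in the fibers $V_{x}$. For $t\in[0,T]$, let $g(t)$ be a Riemannian metric on $M$, let $\nabla(t)$ be a connection on $V$ compatible with $h$, and let $u(\cdot,t)$ be a vector field on $M$, all smooth in space and time. The second covariant derivative $\nabla^{2}$ is formed from $\nabla(t)$ and the Levi-Civita connection of $g(t)$, and $\Delta$ is its trace with respect to $g(t)$. Put
\[
L\sigma=\Delta\sigma+\nabla_{u}\sigma .
\]
The term $\nabla_{u}\sigma=\sum_{i}u^{i}\nabla_{i}\sigma$ is the gradient term of diagonal form in \cite{CL}.

Let $U\subset V$ be open, and let $F(x,v,t)\in V_{x}$ be defined for $v\in U\cap V_{x}$ and $t\in[0,T]$. We assume that $F$ is continuous in $(x,t)$ and Lipschitz in $v$, so that it is jointly continuous. A Lipschitz constant on each compact subset of $U\times[0,T]$ is enough. We consider the PDE
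\begin{equation}
\frac{\partial}{\partial t}\sigma(x,t)=L\sigma(x,t)+F(x,\sigma(x,t),t)
\label{pde}
\end{equation}
and, in each fiber $V_{x}$, the ODE
\begin{equation}
\frac{d}{dt}\tau(t)=F(x,\tau(t),t).
\label{ode}
\end{equation}
Solutions of (\ref{pde}) are classical: $\sigma$ takes values in $U$, and $\sigma$, $\partial_{t}\sigma$, $\nabla\sigma$, $\nabla^{2}\sigma$ are continuous. (Remark \ref{rem initial} relaxes this at the initial time.) In the two theorems, a solution of (\ref{ode}) is followed forward in $[0,T]$ for as long as it exists.

Let $\K(t)\subset U$, $t\in[0,T]$, be subsets which satisfy, for each $t$:\smallskip

\textbf{I}. Parallel translation by $\nabla(t)$ preserves $\K(t)$.

\textbf{II}. Every fiber $\K_{x}(t)=\K(t)\cap V_{x}$ is nonempty, closed and convex.\smallskip

The first result is the time-dependent maximum principle \cite[Theorem 3]{CL}. We use the numbering of the arXiv version of \cite{CL} throughout.

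\begin{theorem}
\label{thm time}
Let $\K(t)$ satisfy \textbf{I} and \textbf{II}. Suppose that, for all $x\in M$ and $a\in[0,T)$, every solution of the ODE (\ref{ode}) with $\tau(a)\in\K_{x}(a)$ has $\tau(t)\in\K_{x}(t)$ at all later times. Let $\sigma$ solve the PDE (\ref{pde}) on $M\times[t_{0},T]$, with $\sigma(x,t_{0})\in\K_{x}(t_{0})$ for all $x$. Then $\sigma(x,t)\in\K_{x}(t)$ for all $(x,t)\in M\times[t_{0},T]$.
\end{theorem}

For the second result \cite[Theorem 4]{CL}, we are also given avoidance sets $\A(t)\subset\K(t)$, with fibers $\A_{x}(t)$ and space-time track
\[
\mathcal{AT}=\{(v,t)\in V\times[0,T]:v\in\A(t)\}.
\]

\begin{theorem}
\label{thm avoid}
Let $\K(t)$ satisfy \textbf{I} and \textbf{II}, and let $\mathcal{AT}$ be closed. Suppose that, for all $x\in M$ and $a\in[0,T)$, every solution of the ODE (\ref{ode}) with $\tau(a)\in\K_{x}(a)\setminus\A_{x}(a)$ satisfies one of the following:

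(i) $\tau(t)\in\K_{x}(t)$ at all later times;

(ii) for some $t_{1}>a$ we have $\tau(t_{1})\in\A_{x}(t_{1})$, and $\tau(t)\in\K_{x}(t)\setminus\A_{x}(t)$ for $a\leq t<t_{1}$.\footnote{Theorem 4 of \cite{CL} has $t\leq t_{1}$ here, a misprint for $t<t_{1}$; compare Proposition 13 there.}

\noindent Let $\sigma$ solve the PDE (\ref{pde}) on $M\times[t_{0},T]$, with $\sigma(x,t_{0})\in\K_{x}(t_{0})$ for all $x$ and $\sigma(x,t)\notin\A_{x}(t)$ for all $(x,t)$. Then $\sigma(x,t)\in\K_{x}(t)$ for all $(x,t)\in M\times[t_{0},T]$.
\end{theorem}

Chow and Lu assume in addition that $M$ is oriented and that the track $\{(v,t):v\in\K(t)\}$ is closed. We use neither assumption.

\section{Chow and Lu's proof of Theorems \ref{thm time} and \ref{thm avoid}}
\label{sect review}

We outline the original argument for comparison; only the definition (\ref{def f}) is used later. Since the sets $\K_{x}(t)$ are closed, both theorems assert the vanishing of
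\begin{equation}
f(t)=\sup_{x\in M}d(\sigma(x,t),\K_{x}(t)).
\label{def f}
\end{equation}
The distance to $\K_{x}(t)$ need not be upper semi-continuous in $t$. For example, take $V=M\times\mathbb{R}$ and $F=0$, with $\K_{x}(t)=\{0\}$ for $t<1$ and $\K_{x}(t)=[-1,1]$ for $t\geq1$. So one cannot simply pick a space-time maximum of a weighted distance, as one can for fixed sets.

Chow and Lu first convert the hypothesis on the ODE into a condition on forward tangent cones of the track (Propositions 10 and 13 of \cite{CL}). They prove that $f$ is lower semi-continuous and right-continuous (Lemmas 11 and 12). They then bound the upper right Dini derivative of $f$ by $Cf$, by following subsequences of maximum points, nearest points and unit normals at two nearby times. A comparison lemma for semi-continuous functions (Lemma 7) completes the proof.

A bound on a Dini derivative controls $f(t+\delta)$ only for $\delta$ below a threshold which depends on $t$, and this is why continuity properties of $f$ are needed to integrate it. In the next section the threshold is independent of $t$, and a finite induction suffices.

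\section{Proof of Theorem \ref{thm time}}
\label{sect proof}

Fix the solution $\sigma$ and define $f$ by (\ref{def f}), so that $f(t_{0})=0$. The graph of $\sigma$ is compact. Hence for small $\varepsilon>0$ the compact tube
\[
\N=\{(v,t):x\in M,\ t\in[t_{0},T],\ v\in V_{x},\ |v-\sigma(x,t)|\leq2\varepsilon\}
\]
lies in $U\times[0,T]$. Fix such an $\varepsilon$. On $\N$ the map $F$ is bounded, uniformly continuous, and Lipschitz in $v$ with some constant $C$. We will use the hypothesis on the ODE only through the following consequence.

\begin{itemize}
\item[$(\ast)$] If a solution $\tau:[a,b]\rightarrow V_{x}$ of (\ref{ode}) has its graph in $\N$ and $\tau(a)\in\K_{x}(a)$, then $\tau(b)\in\K_{x}(b)$.
\end{itemize}

Below, $O(\delta)$ and $o(\delta)$ refer to $\delta\rightarrow0^{+}$. They are always \textit{uniform} in $(x,t)\in M\times[t_{0},T]$ and in all the choices made.

The first lemma deals with the diffusion, at a fixed time.

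\begin{lemma}
\label{lem average}
$d\bigl(\sigma(x,t)+\delta L\sigma(x,t),\K_{x}(t)\bigr)\leq f(t)+o(\delta)$.
\end{lemma}

\begin{proof}
Geodesics and parallel translation are those of $g(t)$ and $\nabla(t)$. For $X\in T_{x}M$, let $P(X)\in V_{x}$ be the parallel translate of $\sigma(\exp_{x}X,t)$ back along the geodesic $r\mapsto\exp_{x}(rX)$. Parallel translation is an isometry and preserves $\K(t)$, so
\begin{equation}
d(P(X),\K_{x}(t))\leq f(t).
\label{translate}
\end{equation}
If $e$ is a unit vector and $\gamma(r)=\exp_{x}(re)$, then the first two $r$-derivatives of $P(re)$ are the translates of $\nabla_{\dot{\gamma}}\sigma$ and $\nabla_{\dot{\gamma},\dot{\gamma}}^{2}\sigma$. They are continuous in $(r,x,t,e)$, and $(x,t,e)$ ranges over a compact set. So Taylor's formula holds with a uniform remainder:
\[
P(X)=\sigma+\nabla_{X}\sigma+\tfrac{1}{2}\nabla_{X,X}^{2}\sigma+o(|X|^{2}),
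\]
where $\sigma$ and its derivatives are evaluated at $(x,t)$.

Choose an orthonormal basis $e_{1},\dots,e_{n}$ of $T_{x}M$, and let $X_{1},\dots,X_{2n}$ be the vectors $\delta u\pm\sqrt{2n\delta}\,e_{i}$. Then $|X_{j}|^{2}=O(\delta)$ and
\[
\frac{1}{2n}\sum_{j}X_{j}=\delta u,\qquad
\frac{1}{2n}\sum_{j}X_{j}\otimes X_{j}=2\delta\sum_{i}e_{i}\otimes e_{i}+\delta^{2}u\otimes u.
\]
Therefore
\begin{equation}
\frac{1}{2n}\sum_{j}P(X_{j})=\sigma+\delta L\sigma+o(\delta).
\label{mean}
\end{equation}
By (\ref{translate}), each $P(X_{j})$ is within $f(t)$ of a point of $\K_{x}(t)$. The mean of these $2n$ points lies in $\K_{x}(t)$ by convexity, and it is within $f(t)$ of the left side of (\ref{mean}).
\end{proof}

The second lemma uses the ODE to pass from $\K(t)$ to $\K(t+\delta)$.

\begin{lemma}
\label{lem step}
There is a function $\omega\geq0$, with $\omega(\delta)\rightarrow0$ as $\delta\rightarrow0^{+}$, such that for all sufficiently small $\delta>0$ the following holds. For every $t\in[t_{0},T-\delta]$ with $f(t)\leq\varepsilon$,
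\[
f(t+\delta)\leq(1+C\delta)f(t)+\delta\,\omega(\delta).
\]
\end{lemma}

\begin{proof}
Fix $x\in M$ and omit it from the arguments of $\sigma$ and $F$. Lemma \ref{lem average} gives $v\in\K_{x}(t)$ with
\begin{equation}
|\sigma(t)+\delta L\sigma(t)-v|\leq f(t)+o(\delta),\qquad|\sigma(t)-v|\leq f(t)+O(\delta).
\label{choice}
\end{equation}
Here the second inequality follows from the first because $L\sigma$ is bounded. In particular $(v,t)\in\N$ for small $\delta$.

Let $\tau$ solve (\ref{ode}) with $\tau(t)=v$. Since $F|_{\N}$ and $\partial_{t}\sigma$ are bounded, we have $|\tau(s)-\sigma(s)|\leq\varepsilon+O(\delta)$ for $s\in[t,t+\delta]$, as long as the graph of $\tau$ has stayed in $\N$. For $\delta$ below a threshold independent of $x$ and $t$, this bound is less than $2\varepsilon$. So $\tau$ cannot leave the compact tube, and it exists on all of $[t,t+\delta]$ with its graph in $\N$. By $(\ast)$,
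\[
\tau(t+\delta)\in\K_{x}(t+\delta).
\]
The uniform continuity of $\partial_{t}\sigma$ and of $F|_{\N}$, together with (\ref{pde}) and (\ref{ode}), gives
\begin{align*}
\sigma(t+\delta) & =\sigma(t)+\delta L\sigma(t)+\delta F(\sigma(t),t)+o(\delta),\\
\tau(t+\delta) & =v+\delta F(v,t)+o(\delta).
\end{align*}
Subtracting and using (\ref{choice}), we find
\begin{align*}
d(\sigma(t+\delta),\K_{x}(t+\delta)) & \leq|\sigma(t)+\delta L\sigma(t)-v|+C\delta\,|\sigma(t)-v|+o(\delta)\\
& \leq(1+C\delta)f(t)+o(\delta).
\end{align*}
Now take the supremum over $x$.
\end{proof}

To finish, fix $b\in(t_{0},T]$ and let $\delta=(b-t_{0})/m$. Take the integer $m$ so large that Lemma \ref{lem step} applies and $Te^{CT}\omega(\delta)\leq\varepsilon$. Starting from $f(t_{0})=0$, induction on $k$ gives
\begin{equation}
f(t_{0}+k\delta)\leq k\delta\,(1+C\delta)^{k}\,\omega(\delta)\leq Te^{CT}\omega(\delta),\qquad0\leq k\leq m.
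\label{iterate}
\end{equation}
The last bound is at most $\varepsilon$, so the lemma is available at every step. Taking $k=m$ and letting $m\rightarrow\infty$, we get $f(b)=0$. This proves Theorem \ref{thm time}.

\section{Proof of Theorem \ref{thm avoid}}

The compact graph of $\sigma$ is disjoint from the closed set $\mathcal{AT}$. We may therefore choose $\varepsilon$ in section \ref{sect proof} so small that also $\N\cap\mathcal{AT}=\emptyset$. It remains to check $(\ast)$.

Let $\tau:[a,b]\rightarrow V_{x}$ be a solution of (\ref{ode}) with its graph in $\N$ and $\tau(a)\in\K_{x}(a)$. Then $\tau(t)\notin\A_{x}(t)$ for all $t\in[a,b]$. In particular, the forward continuation of $\tau$ satisfies (i) or (ii), and in case (ii) we must have $t_{1}>b$. In both cases $\tau(b)\in\K_{x}(b)$. Thus $(\ast)$ holds, and section \ref{sect proof} gives $f=0$. This proves Theorem \ref{thm avoid}.

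\begin{remark}
\label{rem initial}
\upshape Both theorems remain true if $\sigma$ is continuous on $M\times[t_{0},T]$ and is a classical solution only for $t>t_{0}$. The tube $\N$ is still compact. The solutions of (\ref{ode}) with $\tau(t_{0})=\sigma(x,t_{0})$ stay in $\N$, with bounded speed, for a time independent of $x$. So $(\ast)$ shows that $f(a)\rightarrow0$ as $a\rightarrow t_{0}^{+}$. Starting the induction at $a$ instead of $t_{0}$ adds $(1+C\delta)^{k}f(a)$ to the first bound in (\ref{iterate}). This gives $f(b)\leq e^{CT}f(a)$ for $b>a$, once $e^{CT}f(a)<\varepsilon$. Now let $a\rightarrow t_{0}^{+}$.
\end{remark}

\begin{thebibliography}{VSD}

\bibitem[B]{B} D. Bothe, \textit{Flow invariance for perturbed nonlinear evolution equations}, Abstr. Appl. Anal. \textbf{1} (1996), 417--433.

\bibitem[CL]{CL} B. Chow and P. Lu, \textit{The time-dependent maximum principle for systems of parabolic equations subject to an avoidance set}, arXiv:math/0211209. Published as \textit{The maximum principle for systems of parabolic equations subject to an avoidance set}, Pacific J. Math. \textbf{214} (2004), 201--222.

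\bibitem[CCS]{CCS} K. Chueh, C. Conley and J. Smoller, \textit{Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J. \textbf{26} (1977), 373--392.

\bibitem[CFL]{CFL} R. Courant, K. Friedrichs and H. Lewy, \textit{\"{U}ber die partiellen Differenzengleichungen der mathematischen Physik}, Math. Ann. \textbf{100} (1928), 32--74.

\bibitem[D]{D} J. Dibble, \textit{Heat flow within convex sets}, arXiv:1412.0347.

\bibitem[E]{E} L. C. Evans, \textit{A strong maximum principle for parabolic systems in a convex set with arbitrary boundary}, arXiv:0911.4526.

\bibitem[H]{H} R. S. Hamilton, \textit{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem[Ho]{Ho} D. Hoff, \textit{Stability and convergence of finite difference methods for systems of nonlinear reaction-diffusion equations}, SIAM J. Numer. Anal. \textbf{15} (1978), 1161--1177.

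\bibitem[Hu]{Hu} H. Huang, \textit{The advanced maximum principle for parabolic systems on manifolds with boundary}, arXiv:0802.1295.

\bibitem[J]{J} E. J{\o}rgensen, \textit{The central limit problem for geodesic random walks}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{32} (1975), 1--64.

\bibitem[P]{P} A. Pulemotov, \textit{The Hopf boundary point lemma for vector bundle sections}, Comment. Math. Helv. \textbf{83} (2008), 407--419.

\bibitem[S]{S} A. Slav\'{\i}k, \textit{Invariant regions for systems of lattice reaction-diffusion equations}, J. Differential Equations \textbf{263} (2017), 7601--7626.

\bibitem[T]{T} M. E. Taylor, \textit{Partial Differential Equations III: Nonlinear Equations}, Applied Mathematical Sciences 117, Springer, 1996.

\bibitem[VSD]{VSD} C. D. Vel\'{a}zquez-Mendoza, M. de los \'{A}. Sandoval-Romero and R. Diaz Carlos, \textit{Global Analysis: An Introduction to Nonlinear Analysis and Its Variational Methods on Riemannian Manifolds}, arXiv:2609.14580.

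\bibitem[W]{W} H. F. Weinberger, \textit{Invariant sets for weakly coupled parabolic and elliptic systems}, Rend. Mat. (6) \textbf{8} (1975), 295--310.

\end{thebibliography}

\end{document}
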